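# A short proof that the quadratic Galilean invariants of $n$ bodies form $\mathfrak{sp}(2n-2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dullin showed that the Galilean-invariant quadratic forms of the $n$-body problem in $\mathbb R^d$ are given by block-Laplacian matrices, and that under the Poisson bracket they form the Lie algebra $\mathfrak{sp}(2n-2)$. We obtain both statements from one observation: the invariants act faithfully, by Poisson bracket, on the $(2n-2)$-dimensional space of difference vectors. A dimension count finishes the proof. We do not change coordinates, split off the centre of mass, quote invariant theory, or compute the bracket of two quadratic forms.

## 1. The theorem

Fix $n\ge2$, $d\ge1$ and nonzero real masses $m_1,\dots,m_n$. As in [3], assume that $M=\sum m_i\neq0$. The phase space consists of the positions and velocities
$$z=(z_1,\dots,z_{2n})=(q_1,\dots,q_n,v_1,\dots,v_n)\in(\mathbb R^d)^{2n},$$
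with the Poisson bracket
$$\{f,h\}=\sum_{i=1}^n\frac1{m_i}\bigl(\nabla_{q_i}f\cdot\nabla_{v_i}h-\nabla_{v_i}f\cdot\nabla_{q_i}h\bigr).$$
Brackets with a vector-valued function are taken componentwise.

The Galilean group $G$ (without time translations, as in [3]) acts by
$$g:(q_i,v_i)\mapsto(Rq_i+a,\;Rv_i+b),\qquad R\in O(d),\quad a,b\in\mathbb R^d.$$
Here $a$ is a translation and $b$ is a boost. These maps preserve the bracket because $R$ preserves scalar products. The $G$-invariant quadratic forms therefore make up a Lie algebra $\mathcal Q$.

A symmetric $2n\times2n$ matrix $A$ is *block Laplacian* if each of its four $n\times n$ blocks has zero row sums. Equivalently, $A$ annihilates
$$t_1=(1,\dots,1,0,\dots,0)^T\quad\text{and}\quad t_2=(0,\dots,0,1,\dots,1)^T.$$
Let $\mathcal L$ be the space of these matrices, and put $Q_A=\frac12\sum_{r,s}A_{rs}\,z_r\cdot z_s$.

**Theorem** (Dullin [3, Theorem 4]). *The map $A\mapsto Q_A$ is a bijection from $\mathcal L$ onto $\mathcal Q$. The Lie algebra $\mathcal Q$ is isomorphic to $\mathfrak{sp}(2n-2,\mathbb R)$, for every $d$.*

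As usual, $\mathfrak{sp}(2n-2,\mathbb R)$ denotes the Lie algebra
$$\mathfrak{sp}(E,\omega)=\{X\in\operatorname{End}E:\ \omega(Xu,w)+\omega(u,Xw)=0\text{ for all }u,w\}$$
of a nondegenerate alternating form $\omega$ on a real vector space $E$ of dimension $2n-2$.

## 2. Earlier proofs and what is new

Reduction by scalar products of difference vectors goes back to Lagrange. Albouy and Chenciner [1] carried it out for all $n$ and $d$ and noted the Poisson structure. Lerman, Montgomery and Sjamaar [5] treated the group $O(d)$ alone, using the orthogonal–symplectic dual pair. I know of two routes to the theorem in the literature.

**Matrix algebra** [3]. Dullin starts from the fact that the invariant forms are combinations of scalar products. He computes the bracket of two quadratic forms in matrices, removes $d$ by Kronecker products, and shows that the block-Laplacian matrices form a subalgebra. He then restricts to a symplectic complement of $\langle t_1,t_2\rangle$.

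**Reduction in two stages** (Dullin and Montgomery [4]; see also [6, §3.3]). One first passes to the centre-of-mass frame and to canonical Jacobi vectors, or to the "dispositions" of [1]. The first fundamental theorem for $O(d)$ then shows that the entries of the Gram matrix generate the invariants. Finally, one identifies the Gram matrix with the momentum map of $Sp(2n-2)$, as in [5]. This is the shortest earlier route I know. It also yields a description of the orbit space, which is a separate statement not treated here.

Both routes first determine the invariants and then determine their brackets. **The contribution of this note is a proof that needs neither as an input.** It constructs two injections
$$\mathcal L\hookrightarrow\mathcal Q\hookrightarrow\mathfrak{sp}(E,\omega)$$
whose ends have the same dimension, so both halves of the theorem follow at once.

| Task | Earlier proofs | This proof |
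|---|---|---|
| Handle translations and boosts | symplectic complement, or centred phase space | $Mc=0$ implies $c=0$ |
| Find all quadratic invariants | first fundamental theorem, quoted or implicit | by-product of the dimension count |
| Identify the bracket | matrix calculation, or momentum map | Jacobi identity |

The only fact needed about $O(d)$ is that the matrices commuting with it are scalar, and this is proved in one sentence below.

Two ingredients are borrowed. Letting quadratic functions act on linear ones and counting dimensions is the textbook argument when there is no symmetry (see, e.g., [2, Chapter 1]). The space $E$ below is the space $(\mathcal D^*)^2$ of [1]. The new point is to apply that argument directly on the unreduced phase space, with linear functions replaced by *equivariant* linear maps to $\mathbb R^d$.

## 3. The proof

Let $E$ be the space of *difference vectors*, that is, of the $\mathbb R^d$-valued linear functions
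$$u=\sum_i(\alpha_iq_i+\beta_iv_i),\qquad \alpha_i,\beta_i\in\mathbb R,\quad \sum_i\alpha_i=\sum_i\beta_i=0.$$
It has dimension $2n-2$. The components of any $u,w\in E$ have constant brackets of the form
$$\{u^k,w^l\}=\delta_{kl}\,\omega(u,w),$$
and this defines an alternating bilinear form $\omega$ on $E$.

**Step 1. $\mathcal Q$ acts on $E$ and preserves $\omega$.**

The difference vectors are exactly the linear maps $u:(\mathbb R^d)^{2n}\to\mathbb R^d$ satisfying
$$u\circ g=Ru\qquad\text{for all }g=(R,a,b)\in G.\tag{1}$$
To see this, write $u=\sum_rU_rz_r$ with $d\times d$ matrices $U_r$. For $a=b=0$, condition (1) says that each $U_r$ commutes with $O(d)$. A matrix that commutes with every reflection preserves every line, so it is scalar. For $R=I$, condition (1) says that the two sums of coefficients vanish.

Now let $Q\in\mathcal Q$ and $u\in E$. The map $D_Qu:=\{Q,u\}$ is linear in $z$. It satisfies (1), because $G$ preserves both $Q$ and the bracket. Hence $D_Qu\in E$. The Jacobi identity gives $D_{\{Q,Q'\}}=[D_Q,D_{Q'}]$ and
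$$\omega(D_Qu,w)+\omega(u,D_Qw)=\{Q,\{u^1,w^1\}\}=0.$$
So $D:\mathcal Q\to\mathfrak{sp}(E,\omega)$ is a homomorphism of Lie algebras.

**Step 2. $D$ is injective and $\omega$ is nondegenerate.**

Both follow from one claim: *if a polynomial $f$ is invariant under translations and boosts, and $\{u,f\}=0$ for all $u\in E$, then $f$ is constant.*

Since $q_i-q_j\in E$, the vector $c=\{q_i,f\}=m_i^{-1}\nabla_{v_i}f$ does not depend on $i$. Boost invariance gives
$$0=\sum_i\nabla_{v_i}f=Mc.$$
Thus $c=0$, and every $\nabla_{v_i}f$ vanishes. The same argument with $v_i-v_j$ and translations shows that every $\nabla_{q_i}f$ vanishes. This proves the claim.

If $D_Q=0$, the claim applied to $Q$ gives $Q=0$. If $\omega(\cdot,w)=0$, the claim applied to each component of $w$ gives $w=0$.

**Step 3. Count dimensions.**

Let $A\in\mathcal L$. The form $Q_A$ is invariant under $O(d)$ because it is a combination of scalar products. It is invariant under translations and boosts because $At_1=At_2=0$. Its coefficients determine $A$. We therefore have linear injections
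$$\mathcal L\xrightarrow{\ A\mapsto Q_A\ }\mathcal Q\xrightarrow{\ D\ }\mathfrak{sp}(E,\omega).$$

Each end is the space of symmetric bilinear forms on a space of dimension $2n-2$. For $\mathcal L$, that space is $\mathbb R^{2n}/\langle t_1,t_2\rangle$. For $\mathfrak{sp}(E,\omega)$ it is $E$, via $X\mapsto\omega(X\cdot,\cdot)$, since $\omega$ is nondegenerate. The two ends thus have equal dimension, and both injections are bijections. $\qquad\blacksquare$

## 4. Complements

The proof of the theorem is complete. It singles out no body and does not use the signs of the masses. This section records the consequences drawn in [3] and shows that the hypothesis on $M$ is sharp.

### The Lie–Poisson system

Define $\mu:(\mathbb R^d)^{2n}\to\mathcal Q^*$ by $\mu(z)(Q)=Q(z)$. For smooth functions $F,F'$ on $\mathcal Q^*$, the differentials $dF,dF'$ at $\mu(z)$ are elements of $\mathcal Q$. The chain rule gives
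$$\{F\circ\mu,F'\circ\mu\}(z)=\mu(z)\bigl(\{dF,dF'\}\bigr),$$
and the right side is by definition the Lie–Poisson bracket. The energy relative to the centre of mass,
$$H_c=\frac1{2M}\sum_{i<j}m_im_j|v_i-v_j|^2+\sum_{i<j}V_{ij}\bigl(|q_i-q_j|^2\bigr),$$
is a function of $\mu$. It differs from the full energy by $|P|^2/2M$, where $P=\sum m_iv_i$. This term does not affect the invariants, since translation invariance gives
$$\{Q,P\}=\sum_i\nabla_{q_i}Q=0\qquad(Q\in\mathcal Q).\tag{2}$$
So $\mu$ maps $n$-body motions to solutions of a Lie–Poisson system on $\mathfrak{sp}(2n-2,\mathbb R)^*$.

### The hypothesis $M\ne0$ is necessary

If $M=0$, then $P\in E$. By (2), $|P|^2$ is then a nonzero central element of $\mathcal Q$. The centre of $\mathfrak{sp}(2n-2,\mathbb R)$ is zero, so the two algebras are not isomorphic.

### Standard matrices

Put $\bar v=P/M$. Poincaré's heliocentric variables
$$x_i=q_i-q_n,\qquad y_i=m_i(v_i-\bar v)\qquad(i<n)$$
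lie in $E$. Since $\omega(q_i,\bar v)=1/M$ for every $i$ (with $\omega$ defined by the same bracket formula), we have $\omega(x_i,y_j)=\delta_{ij}$. Also $\omega(x_i,x_j)=\omega(y_i,y_j)=0$. In this basis the operators $D_Q$ are exactly the standard Hamiltonian matrices of size $2n-2$.

### The structure matrix

The block form in [3, Theorem 5] can also be read off from $\omega$. For vectors $\alpha,\beta\in\mathbb R^n$ with zero sum, write
$$q_\alpha=\sum\alpha_iq_i,\qquad v_\alpha=\sum\alpha_iv_i,\qquad\langle\alpha,\beta\rangle=\omega(q_\alpha,v_\beta)=\sum\alpha_i\beta_i/m_i,$$
and set
$$\rho(\alpha,\beta)=q_\alpha\cdot q_\beta,\qquad\nu(\alpha,\beta)=v_\alpha\cdot v_\beta,$$
$$\sigma(\alpha,\beta)=\tfrac12(q_\alpha\cdot v_\beta+q_\beta\cdot v_\alpha),\qquad\delta(\alpha,\beta)=q_\alpha\cdot v_\beta-q_\beta\cdot v_\alpha.$$

Dullin's coordinates are $\tau_{ij}=\tau(e_i-e_j,e_i-e_j)$ for $\tau=\rho,\nu,\sigma$, together with a basis chosen from the $\delta(\alpha,\beta)$. The three symmetric forms are recovered from these coordinates by the same formula, $\tau(\alpha,\beta)=-\frac12\sum_{i,j}\alpha_i\beta_j\tau_{ij}$.

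Let $\alpha,\beta$ range over the vectors $e_i-e_j$ with $i<j$. Define a symmetric matrix $L(\tau)$ and an antisymmetric matrix $\Delta$ by
$$L(\tau)_{\alpha\beta}=2\langle\alpha,\beta\rangle\,\tau(\alpha,\beta),\qquad\Delta_{\alpha\beta}=-\langle\alpha,\beta\rangle\,\delta(\alpha,\beta).$$
For $u,u',w,w'\in E$, the Leibniz rule reads
$$\{u\cdot u',w\cdot w'\}=\omega(u,w)\,u'\!\cdot w'+\omega(u,w')\,u'\!\cdot w+\omega(u',w)\,u\cdot w'+\omega(u',w')\,u\cdot w.$$
It gives the blocks $\{\rho,\rho\}=\{\nu,\nu\}=0$ and
$$\{\rho,\nu\}=2\bigl(L(\sigma)-\Delta\bigr),\quad\{\rho,\sigma\}=L(\rho),\quad\{\nu,\sigma\}=-L(\nu),\quad\{\sigma,\sigma\}=\Delta.$$

For the last block column, take any zero-sum vectors $\alpha,\beta,\gamma,\gamma'$ and put $K\gamma=\langle\gamma,\beta\rangle\alpha-\langle\gamma,\alpha\rangle\beta$. Then $\{q_\gamma,\delta(\alpha,\beta)\}=q_{K\gamma}$ and $\{v_\gamma,\delta(\alpha,\beta)\}=v_{K\gamma}$. Hence
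$$\{\tau(\gamma,\gamma'),\delta(\alpha,\beta)\}=\tau(K\gamma,\gamma')+\tau(\gamma,K\gamma')\qquad(\tau=\rho,\nu,\sigma,\delta).$$
So $\{\rho,\delta\}$, $\{\nu,\delta\}$ and $\{\sigma,\delta\}$ are one linear function evaluated at $\rho$, $\nu$ and $\sigma$ respectively, and $\{\delta,\delta\}$ is linear in $\delta$. All coefficients have degree $-1$ in the masses. This is [3, Theorem 5], where the last block is printed as $\Sigma(\sigma)$ in the statement and correctly as $\Sigma(\delta)$ in the proof.
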